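\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\dom}{\mathfrak d}
\newcommand{\ma}{\mathfrak M}
\newcommand{\pfin}{\mathcal P(\omega)/\mathit{fin}}
\newcommand{\cofn}{\mathrm{cof}(\mathcal N)}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

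\begin{document}

\title[Growths of $\omega$ supporting measures]{On growths of $\omega$ supporting measures in the random and Sacks models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the random model every compact space of weight at most $\con$ which supports a measure is a growth of $\omega$. In particular, the Lebesgue measure algebra embeds into $\pfin$ in that model. It embeds also under $\cofn=\omega_1$, and then the measure can be turned into the asymptotic density.
\end{abstract}

\maketitle

\section{Introduction}

By a growth of $\omega$ we mean the remainder of a Hausdorff compactification of the discrete space $\omega$. A compact Hausdorff space supports a measure if some Radon probability measure on it vanishes on no nonempty open set. A growth of $\omega$ has weight at most $\con$, and under $\mathsf{CH}$ this is the only restriction, by the theorem of Parovi\v{c}enko \cite{Par}.

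Much less is known without $\mathsf{CH}$, even for spaces supporting measures. Drygier and Plebanek \cite{DP} asked whether $\mathsf{ZFC}$ proves that at least one non-separable space of this kind is a growth of $\omega$. Borodulin-Nadzieja and \.{Z}uchowski \cite{BZ} showed that it does (see also \cite{BI}). Their examples are Stone spaces of carefully chosen subalgebras of measure algebras. The whole Lebesgue measure algebra $\ma$ is another matter. Dow and Hart \cite{DH}, who call it a touchstone for the ccc case, proved that under the Open Coloring Axiom $\ma$ does not embed into $\pfin$. The general question behind these results is the following.

\begin{problem}\label{problem}
Which compact spaces supporting a measure are growths of $\omega$? In particular, when does $\ma$ embed into $\pfin$?
\end{problem}

To our knowledge, embeddings of $\ma$ in the absence of $\mathsf{CH}$ have so far come from two sources. They can be added generically, as in the model of Baumgartner, Frankiewicz and Zbierski \cite{BFZ}. They also exist after adding $\omega_2$ Cohen reals to a model of $\mathsf{CH}$, where $\ma$ is tightly $\sigma$-filtered and an embedding can be extended one element at a time (see \cite{Geschke,AB}). The second method needs the weak Freese--Nation property of $\mathcal P(\omega)$, which fails in the random model and in the Sacks model (see \cite{FGS}).

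We solve Problem \ref{problem} completely in the random model. There the conclusion of Parovi\v{c}enko's theorem holds for all spaces supporting measures.

\begin{theorem}\label{general}
Add $\kappa$ random reals to a model of $\mathsf{CH}$, where $\omega_2\le\kappa<\aleph_\omega$. In the extension, a compact space supporting a measure is a growth of $\omega$ if and only if its weight is at most $\con$. If the ground model satisfies $V=L$, then the same is true for every $\kappa$ of uncountable cofinality.
\end{theorem}

For $\ma$ itself we need less of the ground model and no bound on the number of random reals.

\begin{theorem}\label{lebesgue}
If $\dom=\omega_1$, then after adding any uncountable number of random reals $\ma$ embeds into $\pfin$.
\end{theorem}

Frankiewicz and Gutek \cite{FG} embedded $\ma$ into $\pfin$ so that the measure becomes the asymptotic density. Their argument works under $\mathsf{CH}$, but not under Martin's Axiom as they claimed (see \cite[Section 5]{DH}). We replace $\mathsf{CH}$ by an assumption on the cofinality of the null ideal which holds, for instance, in the Sacks and Silver models.

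\begin{theorem}\label{sacks}
If $\cofn=\omega_1$, then the measure algebra of $2^{\omega_1}$, and hence $\ma$, has an embedding into $\pfin$ which carries the measure to the asymptotic density.
\end{theorem}

The first two theorems come from one construction (Section \ref{section:random}). A sequence of points $(z_n)$ gives a homomorphism $B\mapsto\{n\colon z_n\in B\}$ on Borel sets, but no sequence respects all null sets or meets all sets of positive measure. We use $\omega_1$ sequences, each a random perturbation of the previous ones, such that the image of every Borel set eventually stabilizes modulo finite sets. Most points are perturbed very slightly, which gives the stability. A sparse, randomly chosen set of points is moved much further, which gives the injectivity. Evaluating old sets at random points is a familiar device (see \cite{Kam}). Coherent $\omega_1$-sequences of approximations were used by Dow, Simon and Vaughan \cite{DSV} under $\dom=\omega_1$, and by Dow \cite{Dow} to construct a nontrivial copy of $\beta\omega\sm\omega$. To handle non-separable measure algebras we use Koszmider's coherent families of finite-to-one functions \cite{Kosz}.

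The second construction (Section \ref{section:slaloms}) proves Theorem \ref{sacks}. Using slaloms, we cover the measure algebra by $\omega_1$ atomic subalgebras, in the spirit of \cite{CKP}. We then represent these subalgebras coherently by a diagonal argument like that of Buck \cite{Buck}.

Finally, in Section \ref{section:bell} we check that a construction of Bell \cite{Bell} can be carried out with random reals. It shows that in Theorem \ref{general} the measure cannot be replaced by the countable chain condition.

\section{Preliminaries}

We write $\lambda$ for the usual product measure on any cube $2^T$ and $\ma_\theta$ for the measure algebra of $2^\theta$, so that $\ma=\ma_\omega$. Adding $\kappa$ random reals means forcing with $\ma_\kappa$; see \cite{Kunen} for its basic properties. ``Almost all'' elements of a countable set are all but finitely many of them.

\begin{lemma}\label{reduction}
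Let $\theta$ be an infinite cardinal. If $\ma_\theta$ embeds into $\pfin$, then every compact space $K$ of weight at most $\theta$ which supports a measure is a growth of $\omega$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure supported by $K$. Then $C(K)$ is a unital subalgebra of $L_\infty(\mu)$, so $K$ is a continuous image of the Stone space of the measure algebra of $\mu$. That algebra has Maharam type at most $\theta$, and hence embeds into $\ma_\theta$ (see \cite[\S 332]{Fremlin}). Thus $K$ is a continuous image of $\beta\omega\sm\omega$, and all such images are growths of $\omega$ (see \cite{Magill}).
\end{proof}

For $A\sub\omega$ and an infinite $S\sub\omega$ put
\[ d_S(A)=\lim_{n\to\infty}\frac{|A\cap S\cap n|}{|S\cap n|} \]
if the limit exists. This value depends only on the class $A^\bullet$ of $A$ in $\pfin$. The asymptotic density is $d=d_\omega$.

\begin{definition}
A \emph{coherent family} on a cardinal $\theta$ assigns to each countably infinite $T\sub\theta$ a finite-to-one function $e_T\colon T\to\omega$, so that any two of these functions agree at almost all points of their common domain.
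\end{definition}

\begin{theorem}[Koszmider \cite{Kosz}; see also \cite{Eskew}]\label{koszmider}
Every infinite cardinal $\theta<\aleph_\omega$ has a coherent family. If $V=L$, then every infinite cardinal has one.
\end{theorem}

For $\theta=\omega$ one can simply let $e_T$ be the inclusion map. Our main result, in Boolean terms, reads as follows.

\begin{theorem}\label{general-bool}
Assume $\dom=\omega_1$. Let $\kappa$ be uncountable and let $\theta\le\kappa$ be an infinite cardinal which has a coherent family. After adding $\kappa$ random reals, there are a Boolean embedding $\Psi\colon\ma_\theta\to\pfin$ and a $\sub^*$-decreasing sequence $(S_\beta)_{\beta<\omega_1}$ of infinite subsets of $\omega$ such that for each $b\in\ma_\theta$
\[ d_{S_\beta}(\Psi(b))=\lambda(b)\quad\text{for all sufficiently large }\beta<\omega_1. \]
\end{theorem}

Here $\ma_\theta$ is computed in the extension. Theorem \ref{lebesgue} is the case $\theta=\omega$. Under the assumptions of Theorem \ref{general} the ground model satisfies $\dom=\omega_1$ and $\kappa^\omega=\kappa$, so $\con=\kappa$ in the extension. Hence Theorem \ref{general} follows from the case $\theta=\kappa$, Theorem \ref{koszmider} and Lemma \ref{reduction}.

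\section{Construction using random reals}\label{section:random}

Let $\kappa$ and $\theta$ be as in Theorem \ref{general-bool} and let $(e_T)$ be a coherent family on $\theta$. Until the last proof of this section we work in the ground model. As $\dom=\omega_1$, there are strictly increasing functions $f_\alpha\in\omega^\omega$, $\alpha<\omega_1$, such that every $h\in\omega^\omega$ is dominated \emph{everywhere} by $f_\alpha$ for uncountably many $\alpha$.

We first arrange intervals of integers into finite trees. For each $\alpha<\omega_1$ we will choose a partition $\II_\alpha$ of $\omega$ into finite intervals, with $\II_0$ consisting of the singletons. A pair $v=(\alpha,I)$ with $I\in\II_\alpha$ is a \emph{node of level $\alpha$}. We write $I_v=I$ and say that $v$ \emph{contains} the elements of $I$. For each node $v$ of level $\alpha>0$ we will also choose an ordinal $\sigma(v)<\alpha$ such that $I_v$ is a union of at least two members of $\II_{\sigma(v)}$. The corresponding nodes of level $\sigma(v)$ are the \emph{children} of $v$. Its \emph{descendants} are its children, their children, and so on.

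Since the levels decrease, a node $v$ and its descendants form a finite tree with leaves $(0,\{n\})$, $n\in I_v$. We say that $v$ \emph{covers} $\gamma$ if $\gamma$ is less than the level of $v$ and every branch of this tree has a node of level $\gamma$. In that case $I_v$ is a union of members of $\II_\gamma$, and all descendants of $v$ of level greater than $\gamma$ cover $\gamma$ as well.

Let $v$ be a node of level $\alpha>0$ and let $v^-$ be its leftmost child. Denote by $H_v$ the pointwise maximum of $f_\alpha$ and of the functions $f_\delta$, where $\delta$ is the level of $v^-$ or of a descendant of $v^-$. Put
\[ r_v=\max I_{v^-}+1,\qquad \ell_v=H_v(r_v). \]
These data depend only on $\alpha$ and $v^-$. Note that $H_v$ is strictly increasing and that
\begin{equation}\label{H}
H_v\ge f_\gamma\quad\text{whenever $v$ has level $\gamma$ or covers $\gamma$.}
\end{equation}

\begin{lemma}\label{trees}
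The partitions $\II_\alpha$ and the function $\sigma$ can be chosen so that
\begin{enumerate}[\rm(a)]
\item if $\gamma<\alpha$, then almost all nodes of level $\alpha$ cover $\gamma$;
\item every node $v$ of positive level has at least $2^{2H_v(\ell_v)+3r_v}$ children.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the levels below $\alpha>0$ have been defined. Fix a sequence $\alpha_0\le\alpha_1\le\cdots$ of ordinals below $\alpha$ such that every $\gamma<\alpha$ is at most some $\alpha_j$. We choose $0=p_0<p_1<\cdots$ and let the nodes of level $\alpha$ be $v_k=(\alpha,[p_k,p_{k+1}))$, with $\sigma(v_k)=\alpha_k$.

Assume that $p_k$ is the minimum of a member of $\II_{\alpha_k}$. This member gives the leftmost child of $v_k$, so the number in (b) is already known. Let $p_{k+1}$ be the minimum of a member of $\II_{\alpha_{k+1}}$, so large that
\begin{itemize}
\item $[p_k,p_{k+1})$ includes the required number of members of $\II_{\alpha_k}$;
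\item every node $u$ of level $\alpha_{k+1}$ with $\min I_u\ge p_{k+1}$ covers each $\alpha_j<\alpha_{k+1}$.
\end{itemize}
Then $p_{k+1}$ is also the minimum of a member of $\II_{\alpha_k}$, so $v_k$ is well defined.

To check (a), let $\gamma\le\alpha_j$. For $k>j$ every branch starting at $v_k$ has a node $u$ of level $\alpha_j$, and $\min I_u\ge p_k$. By the inductive assumption, if $k$ is large, then all these nodes have level $\gamma$ or cover $\gamma$.
\end{proof}

Fix such a system. Put $q_v=\max I_v+1$. Let $g_v=0$ for nodes of level $0$, and for the other nodes let
\begin{equation}\label{g}
g_v=H_v\Big(q_v+H_v\big(\max\{g_u\colon u\text{ is a descendant of }v\}\big)\Big).
\end{equation}
For every $v$ of positive level we have
\begin{equation}\label{thresholds}
\min I_v<r_v\le\ell_v\le g_v\quad\text{and}\quad r_v\le q_v .
\end{equation}

Now we introduce randomness. Consider the following independent random variables:
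\begin{itemize}
\item for $\alpha<\omega_1$ and $n\in\omega$, a point $w^\alpha_n\in2^\theta$ with distribution $\lambda$;
\item for each node $v$ of positive level, a uniformly chosen child $c_v$ of $v$.
\end{itemize}
Let $\Omega_\alpha$ be the product space whose coordinates are the points $w^\alpha_n$, $n\in\omega$, and the choices $c_v$ for $v$ of level $\alpha$. Put
\[ \Omega=2^\kappa\times\prod_{\alpha<\omega_1}\Omega_\alpha \]
and let $\Pro$ be the product measure on the Baire subsets of $\Omega$. By Maharam's theorem its measure algebra is isomorphic to $\ma_\kappa$. Denote by $\Sigma_\gamma$ the $\sigma$-algebra generated by the coordinates in $2^\kappa$ and in $\Omega_\alpha$, $\alpha<\gamma$. Points of $\Omega$ are denoted by $x$, and we usually suppress the dependence of random variables on $x$.

Following the chosen children, each node $v$ selects an integer $\nu(v)\in I_v$. Namely, $\nu(v)=n$ if $v=(0,\{n\})$, and $\nu(v)=\nu(c_v)$ otherwise. Let
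\[ S_\alpha=\{\nu(v)\colon v\text{ is a node of level }\alpha\}. \]
By Lemma \ref{trees}(a), $S_\alpha\sub^*S_\gamma$ for $\gamma<\alpha$.

Let $T\sub\theta$ be countably infinite and write $T_j=\{\xi\in T\colon e_T(\xi)<j\}$. These sets are finite and increase to $T$. For a node $v$ and $n\in I_v$ we define a random point $z^v_n\in2^T$. If $v$ has level $0$, then $z^v_n=w^0_n\uhr T$. If $v$ has level $\alpha>0$ and $u$ is the child of $v$ containing $n$, then
\begin{equation}\label{points}
z^v_n(\xi)=\begin{cases} z^u_n(\xi)&\text{if }\xi\in T_t,\\ w^\alpha_n(\xi)&\text{if }\xi\notin T_t,\end{cases}
\qquad\text{where }
t=\begin{cases}\ell_v&\text{if }n=\nu(v),\\ g_v&\text{if }n\ne\nu(v).\end{cases}
\end{equation}
So all points keep a very long initial part, except for the selected one, which keeps a shorter part. We write $z^\alpha_n$ for $z^v_n$, where $v$ is the node of level $\alpha$ containing $n$. When $T$ has to be displayed we write $z^{\alpha,T}_n$.

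Finally, for a Baire set $B\sub\Omega\times2^T$ with sections $B_x\sub2^T$ define the random set
\[ A^\alpha(B)=\{n\in\omega\colon z^\alpha_n\in B_x\}. \]

\begin{theorem}\label{main}
For every countably infinite $T\sub\theta$ and every Baire set $B\sub\Omega\times2^T$ there is $\gamma<\omega_1$ such that, for each $\beta\in[\gamma,\omega_1)$, almost surely
\begin{itemize}
\item if $\lambda(B_x)=0$, then $A^\beta(B)=\emptyset$,
\item $d_{S_\beta}(A^\beta(B))=\lambda(B_x)$,
\item $A^\beta(B)=^*A^\gamma(B)$.
\end{itemize}
\end{theorem}

The three assertions are Propositions \ref{null}, \ref{density} and \ref{stable} below.

Fix $T$ and $B$. Since $B$ depends on countably many coordinates, it belongs to $\Sigma_{\gamma_0}\otimes\Bor(2^T)$ for some $0<\gamma_0<\omega_1$. For every $m$ there are $h(m)\in\omega$ and a set $B^m$ in this $\sigma$-algebra such that all sections $B^m_x$ depend only on the coordinates in $T_{h(m)}$ and the set $E^m=B\bigtriangleup B^m$ satisfies
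\[ (\Pro\otimes\lambda)(E^m)\le4^{-m}. \]
Choose $\gamma\ge\gamma_0$ such that
\begin{equation}\label{gamma}
h(m)\le f_\gamma(m)\quad\text{and}\quad|T_m|\le f_\gamma(m)\quad\text{for all }m.
\end{equation}
We will show that this $\gamma$ works. Two observations will be used repeatedly.

\begin{remark}\label{error}
If two points of $2^T$ agree on $T_{f_\gamma(m)}$ and exactly one of them is in $B_x$, then one of them is in $E^m_x$.

The probability of the latter can be estimated as follows. Let $\GG\supseteq\Sigma_\gamma$ be a $\sigma$-algebra and let $z$ be a random point of $2^T$. If on an event $D\in\GG$ the conditional distribution of $z$ given $\GG$ is at most $C\lambda$, then
\[ \Pro\big(D\cap\{z\in E^m_x\}\big)\le C\int\lambda(E^m_x)\,d\Pro(x)\le C\,4^{-m}, \]
because $E^m\in\GG\otimes\Bor(2^T)$.
\end{remark}

\begin{remark}\label{source}
Once all the choices $c_v$ are fixed, each $z^v_n(\xi)$ is equal to $w^\delta_n(\xi)$ for a definite level $\delta$ met on the branch from $v$ to $(0,\{n\})$. If this branch has a node $u$ of level $\alpha>0$ (possibly $u=v$), then $\delta\ge\alpha$ for all $\xi\notin T_{g_u}$. Therefore the conditional distribution of $z^v_n$, given $\Sigma_\alpha$ and all the choices, is at most $2^{|T_{g_u}|}\lambda$.
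\end{remark}

\begin{proposition}\label{null}
If $\beta\ge\gamma$, then almost surely $\lambda(B_x)=0$ implies $A^\beta(B)=\emptyset$.
\end{proposition}

\begin{proof}
By Remark \ref{source}, the conditional distribution of each $z^\beta_n$ given $\Sigma_\beta$ is absolutely continuous with respect to $\lambda$. Moreover, $B\in\Sigma_\beta\otimes\Bor(2^T)$.
\end{proof}

We turn to the selected points $y_v=z^v_{\nu(v)}$. Let $v$ be a node of positive level with $N$ children, and let $L=2^{|T_{\ell_v}|}$. Call $v$ \emph{balanced} if for every $s\in2^{T_{\ell_v}}$ the number of children $u$ of $v$ with $y_u\uhr T_{\ell_v}=s$ lies between $(1-2^{-r_v})N/L$ and $(1+2^{-r_v})N/L$. If $v$ has level $\beta$, then this event belongs to $\Sigma_\beta$.

\begin{lemma}\label{balanced}
Let $\beta\ge\gamma$.
\begin{enumerate}[\rm(a)]
\item Almost surely, almost all nodes of level $\beta$ are balanced.
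\item Given $\Sigma_\beta$, the points $y_v$, for $v$ of level $\beta$, are independent. If $v$ is balanced, then the conditional distribution of $y_v$ lies between $(1-2^{-r_v})\lambda$ and $(1+2^{-r_v})\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{H}) and Lemma \ref{trees}(a), almost all nodes $v$ of level $\beta$ satisfy $H_v\ge f_\gamma$. For such $v$ we have $L\le2^{H_v(\ell_v)}$ by (\ref{gamma}), so $N\ge8^{r_v}L^2$ by Lemma \ref{trees}(b).

Condition on all the choices. Different children $u$ of $v$ select different integers, so by Remark \ref{source} the strings $y_u\uhr T_{\ell_v}$ are independent and uniformly distributed. For a fixed $s$, the number of children with $y_u\uhr T_{\ell_v}=s$ has mean $N/L$ and variance at most $N/L$. By Chebyshev's inequality, summed over $s$,
\[ \Pro(v\text{ is not balanced})\le L\cdot\frac{N/L}{(2^{-r_v}N/L)^2}=\frac{4^{r_v}L^2}{N}\le2^{-r_v}. \]
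The numbers $r_v\in I_v$ are distinct for distinct nodes of level $\beta$, so the Borel--Cantelli lemma applies.

(b) By (\ref{points}), $y_v$ agrees with $y_{c_v}$ on $T_{\ell_v}$ and with $w^\beta_{\nu(v)}$ elsewhere. Given $\Sigma_\beta$, it is a function of $c_v$ and of $w^\beta_n$, $n\in I_v$, which yields the independence. Its restriction to $T_{\ell_v}$ is the string of a uniformly chosen child, and its other coordinates are independent fair bits. This yields the estimate.
\end{proof}

\begin{proposition}\label{density}
If $\beta\ge\gamma$, then almost surely $d_{S_\beta}(A^\beta(B))=\lambda(B_x)$.
\end{proposition}

\begin{proof}
Let $v_0,v_1,\dots$ be the nodes of level $\beta$, from left to right. Then $\nu(v_0),\nu(v_1),\dots$ is the increasing enumeration of $S_\beta$, and $\nu(v_k)\in A^\beta(B)$ if and only if $y_{v_k}\in B_x$. By Lemma \ref{balanced}, given $\Sigma_\beta$, these events are independent and almost surely their probabilities tend to $\lambda(B_x)$. It remains to apply the strong law of large numbers for uniformly bounded independent variables.
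\end{proof}

\begin{proposition}\label{stable}
If $\beta>\gamma$, then almost surely $A^\beta(B)=^*A^\gamma(B)$.
\end{proposition}

\begin{proof}
Let $\VV$ consist of the nodes of level $\beta$ which cover $\gamma$, together with their descendants of level greater than $\gamma$. Every $v\in\VV$ covers $\gamma$, so $H_v\ge f_\gamma$. Two members of $\VV$ containing a common integer lie on one branch. In particular, each integer is contained in only finitely many of them.

Say that $v\in\VV$ \emph{fails at} $n\in I_v$ if exactly one of the points $z^v_n$, $z^u_n$ is in $B_x$, where $u$ is the child of $v$ containing $n$. Say that $v$ \emph{fails} if it fails at some $n$. For almost all $n$, the node of level $\beta$ containing $n$ is in $\VV$. If such an $n$ lies in $A^\beta(B)\bigtriangleup A^\gamma(B)$, then, going down its branch to level $\gamma$, we find a member of $\VV$ which fails at $n$. So it suffices to prove that almost surely only finitely many $v\in\VV$ fail.

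\begin{claim}\label{distinct}
The numbers $r_v$, $v\in\VV$, are pairwise distinct.
\end{claim}

\begin{proof}
The integers $r_v-1$ and $r_v$ are contained in $v$, but in different children of $v$. If $v\ne v'$ and $r_v=r_{v'}$, then one of these nodes, say $v'$, is a descendant of the other. Then $I_{v'}$ is included in the interval of a single child of $v$, a contradiction.
\end{proof}

\begin{claim}\label{unselected}
The probability that $v\in\VV$ fails at some $n\ne\nu(v)$ is at most $2\cdot2^{-r_v}$.
\end{claim}

\begin{proof}
Fix $n\in I_v$. Let $u$ be the child of $v$ containing $n$ and let $\bar v$ be the node of level $\gamma$ containing $n$. Put $m=q_v+H_v(g_{\bar v})$. By (\ref{g}) we have $f_\gamma(m)\le H_v(m)\le g_v$. Hence, if $n\ne\nu(v)$, the points $z^v_n$ and $z^u_n$ agree on $T_{f_\gamma(m)}$, and a failure at $n$ puts one of them in $E^m_x$.

By Remark \ref{source} and (\ref{gamma}), given $\Sigma_\gamma$ and all the choices, each of the two points has distribution at most $2^{H_v(g_{\bar v})}\lambda$. By Remark \ref{error}, each of them is in $E^m_x$ with probability at most $2^{H_v(g_{\bar v})}4^{-m}\le4^{-q_v}$. Summing over $n\in I_v$ we get the bound
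\[ 2q_v4^{-q_v}\le2\cdot2^{-q_v}\le2\cdot2^{-r_v}. \qedhere \]
\end{proof}

For $v\in\VV$ let $D_v\in\Sigma_\gamma$ be the event that all descendants of $v$ of level $\gamma$ are balanced.

\begin{claim}\label{selected}
The probability that $D_v$ holds and $v$ fails at $\nu(v)$ is at most $4\cdot4^{-r_v}$.
\end{claim}

\begin{proof}
Write $n=\nu(v)$; this is now a random integer. The points $y_v=z^v_n$ and $y_{c_v}=z^{c_v}_n$ agree on $T_{\ell_v}$, and $\ell_v\ge f_\gamma(r_v)$. So a failure at $n$ puts one of them in $E^{r_v}_x$.

Let $\GG$ be generated by $\Sigma_\gamma$ and the choices made at all nodes of level greater than $\gamma$. Given $\GG$, the path $v,c_v,c_{c_v},\dots$ is determined down to its node $\bar v$ of level $\gamma$. Every node $u$ on this path has $\nu(u)=n$, so for the nodes above $\bar v$ the threshold in (\ref{points}) is $\ell_u$, whatever the value of $n$ is. Consequently, each of the points $y_v$, $y_{c_v}$ has the following form. It agrees with $y_{\bar v}$ on some set of coordinates, and at every other $\xi$ it equals $w^{\delta(\xi)}_n(\xi)$ with $\delta(\xi)>\gamma$. Both that set and the levels $\delta(\xi)$ are determined by $\GG$.

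The choices above level $\gamma$ are independent of $\Sigma_{\gamma+1}$. Hence, by Lemma \ref{balanced}(b), on $D_v$ the conditional distribution of $y_{\bar v}$ given $\GG$ is at most $2\lambda$. Given $\GG$ and $\Sigma_{\gamma+1}$, both $n$ and $y_{\bar v}$ are known, while the bits $w^{\delta(\xi)}_n(\xi)$ are still fair and independent. Thus on $D_v$ each of $y_v$, $y_{c_v}$ has conditional distribution at most $2\lambda$ given $\GG$. The claim follows from Remark \ref{error}.
\end{proof}

By the three claims,
\[ \sum_{v\in\VV}\Pro\big(D_v\cap\{v\text{ fails}\}\big)\le6\sum_{v\in\VV}2^{-r_v}<\infty. \]
So almost surely there are only finitely many $v\in\VV$ which fail and for which $D_v$ holds. By Lemma \ref{balanced}(a), almost surely only finitely many nodes of level $\gamma$ are not balanced. Each of them is a descendant of finitely many members of $\VV$, so $D_v$ holds for almost all $v\in\VV$.
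\end{proof}

This proves Theorem \ref{main}. The coherence of the functions $e_T$ is needed only for the next lemma.

\begin{lemma}\label{restriction}
If $T\sub T'$ are countably infinite and $\alpha<\omega_1$, then at every point of $\Omega$ we have $z^{\alpha,T'}_n\uhr T=z^{\alpha,T}_n$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $F=\{\xi\in T\colon e_T(\xi)\ne e_{T'}(\xi)\}$. At the coordinates from $T\sm F$ the two points are defined by the same rule. As $F$ is finite, there is $j$ greater than $e_T(\xi)$ and $e_{T'}(\xi)$ for all $\xi\in F$. For almost all $n$, the node $v$ of level $\alpha$ containing $n$ has $\min I_v\ge j$. By (\ref{thresholds}), all thresholds used in the tree of $v$ then exceed $j$, so both points agree with $w^0_n$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general-bool}]
Force with the measure algebra of $\Pro$ and evaluate all random variables at the generic point $x$. We obtain the sets $S_\beta$ and the points $z^{\beta,T}_n$, for $T$ from the ground model $V$. The cardinal $\omega_1$ is preserved, and every countable subset of $\theta$ is included in a countable set from $V$.

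Let $T\in V$ and let $C\sub2^T$ be a Borel set of the extension. Then $C=B_x$ for a Baire set $B\sub\Omega\times2^T$ coded in $V$. Indeed, $C$ is a section of a universal set for its Borel class, and the real indexing this section is the value at $x$ of a Baire function coded in $V$. For a fixed $\beta$, the assertions of Theorem \ref{main} describe a Baire subset of $\Omega$ of measure one, by an absolute definition, so they hold at $x$. Thus
\[ \Psi_T(C)=\{n\colon z^{\beta,T}_n\in C\}^\bullet \]
is the same for all sufficiently large $\beta<\omega_1$. Moreover, $\Psi_T(C)=0$ if $C$ is null, and $d_{S_\beta}(\Psi_T(C))=\lambda(C)$ for all sufficiently large $\beta$.

The map $\Psi_T\colon\Bor(2^T)\to\pfin$ is a Boolean homomorphism, since one $\beta$ serves for any finitely many sets. It vanishes on null sets. By Lemma \ref{restriction},
\[ \Psi_{T'}\big(C\times2^{T'\sm T}\big)=\Psi_T(C)\quad\text{for }T\sub T'. \]
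Every element of $\ma_\theta$ is represented by a set $C\times2^{\theta\sm T}$ with $T\in V$ countably infinite. Hence the maps $\Psi_T$ combine into a homomorphism $\Psi\colon\ma_\theta\to\pfin$ with $d_{S_\beta}(\Psi(b))=\lambda(b)$ for all large $\beta$. In particular $\Psi(b)\ne0$ for $b\ne0$, so $\Psi$ is an embedding.
\end{proof}

\section{Construction using slaloms}\label{section:slaloms}

In this section we assume $\cofn=\omega_1$ and prove Theorem \ref{sacks}. A \emph{slalom} in a countable set $X$ is a sequence $\varphi$ of subsets of $X$ with $|\varphi(k)|\le2^k$ for each $k$. We rely on Bartoszy\'nski's characterization of $\cofn$ (see \cite[Section 2.3]{BJ}). It implies that there is a family of $\omega_1$ slaloms in $X$ such that for each $f\in X^\omega$ some $\varphi$ from the family satisfies $f(k)\in\varphi(k)$ for all $k$.

A partition of unity $P$ in $\ma_{\omega_1}$ \emph{decides} $b$ if each $p\in P$ is below $b$ or disjoint from $b$. All such partitions are countable.

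\begin{lemma}\label{partitions}
There are partitions of unity $P_\alpha$, $\alpha<\omega_1$, such that every $b\in\ma_{\omega_1}$ is decided by one of them.
\end{lemma}

\begin{proof}
For $\delta<\omega_1$ let $\mathfrak C_\delta\sub\ma_{\omega_1}$ be the countable algebra of clopen sets depending on coordinates below $\delta$. Given a slalom $\varphi$ in $\mathfrak C_\delta\times\mathfrak C_\delta$, put
\[ u_k=\bigvee\{c\bigtriangleup c'\colon(c,c')\in\varphi(k),\ \lambda(c\bigtriangleup c')\le2\cdot8^{-k}\}. \]
Then $\lambda(u_k)\le2\cdot4^{-k}$, so the complements $t_k$ of $\bigvee_{j\ge k}u_j$ increase to $1$. Let $t_{-1}=0$. Let $P(\delta,\varphi)$ consist of the nonzero elements $a\wedge(t_k\sm t_{k-1})$, where $k\in\omega$ and $a$ is an atom of the finite algebra generated by the entries of the pairs in $\varphi(k)$. Letting $\varphi$ range over a family as above for each $\delta$, we obtain at most $\omega_1$ partitions of unity.

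For $b\in\ma_{\omega_1}$ there are $\delta$ and $b_k\in\mathfrak C_\delta$ with $\lambda(b\bigtriangleup b_k)\le8^{-k}$. Take $\varphi$ from our family with $(b_k,b_{k+1})\in\varphi(k)$ for all $k$. Then $b\bigtriangleup b_k\le\bigvee_{j\ge k}u_j$, that is, $b\wedge t_k=b_k\wedge t_k$. Hence $P(\delta,\varphi)$ decides $b$.
\end{proof}

\begin{remark}\label{dens}
We need two elementary facts about the asymptotic density.
\begin{enumerate}[(a)]
\item If countably many pairwise disjoint sets $A_i$ satisfy $\sum_id(A_i)=1$, then $d(\bigcup_{i\in J}A_i)=\sum_{i\in J}d(A_i)$ for every $J$. It suffices to estimate from below the lower densities of this union and of its complement.
\item If $d(A)>0$ is a finite or countable sum of positive numbers $s_i$, then $A$ can be partitioned into sets of densities $s_i$. To see this, split $[0,1)$ into intervals of lengths $s_i/d(A)$ and classify the $k$-th element of $A$ according to the fractional part of $k\sqrt2$.
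\end{enumerate}
\end{remark}

For a finite $F\sub\omega_1$ let $P_F$ be the partition formed by the nonzero elements $\bigwedge_{\alpha\in F}p_\alpha$, where $p_\alpha\in P_\alpha$. Given functions $h_\alpha\colon\omega\to P_\alpha$, put $h_F(n)=\bigwedge_{\alpha\in F}h_\alpha(n)$. The empty meet is $1$.

\begin{proposition}\label{choice}
There are functions $h_\alpha\colon\omega\to P_\alpha$, $\alpha<\omega_1$, such that for every finite $F\sub\omega_1$
\begin{enumerate}[\rm(i)]
\item $h_F(n)\ne0$ for almost all $n$,
\item $d(\{n\colon h_F(n)=p\})=\lambda(p)$ for each $p\in P_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $h_\beta$ is defined for $\beta<\alpha$ and that (i), (ii) hold for all finite $F\sub\alpha$. Write $\alpha$ as the union of finite sets $F_0\sub F_1\sub\cdots$. Fix $i$, and apply Remark \ref{dens}(b) to each set $\{n\colon h_{F_i}(n)=p\}$, $p\in P_{F_i}$, and to the nonzero numbers $\lambda(p\wedge q)$, $q\in P_\alpha$. We get a function $h^i\colon\omega\to P_\alpha$ such that $h_{F_i}(n)\wedge h^i(n)\ne0$ whenever $h_{F_i}(n)\ne0$, and such that the set
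\[ A_i(F,p,q)=\{n\colon h_F(n)=p,\ h^i(n)=q\} \]
has density $\lambda(p\wedge q)$ for $F=F_i$, $p\in P_F$ and $q\in P_\alpha$. By (i) and Remark \ref{dens}(a), the same density formula holds for all $F\sub F_i$.

Enumerate all triples $(F,p,q)$ with $F\sub\alpha$ finite, $p\in P_F$ and $q\in P_\alpha$. Choose $0=N_0<N_1<\cdots$ so that for $i\ge1$ and $n\ge N_i$ we have $h_{F_i}(n)\ne0$ and
\begin{equation}\label{count}
\big|\,|A_i(F,p,q)\cap n|-n\lambda(p\wedge q)\big|\le2^{-i}n
\end{equation}
for those of the first $i$ triples in which $F\sub F_i$. Define $h_\alpha(n)=h^i(n)$ for $N_i\le n<N_{i+1}$. Then (i) clearly holds for $F\cup\{\alpha\}$, for each finite $F\sub\alpha$.

To verify (ii), fix a triple $(F,p,q)$ and let $A=\{n\colon h_F(n)=p,\ h_\alpha(n)=q\}$. Let $j$ be so large that (\ref{count}) applies to this triple for all $i\ge j$. If $i\ge j$ and $n>N_i$, then the number of elements of $A$ in the interval $[N_i,\min(n,N_{i+1}))$ differs from $\lambda(p\wedge q)$ times its length by at most $2\cdot2^{-i}n$. Hence
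\[ \big|\,|A\cap n|-n\lambda(p\wedge q)\big|\le N_j+4\cdot2^{-j}n\quad\text{for all }n. \]
As $j$ can be arbitrarily large, $d(A)=\lambda(p\wedge q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sacks}]
For $b\in\ma_{\omega_1}$ take $\alpha$ such that $P_\alpha$ decides $b$, and put
\[ \Psi(b)=\{n\colon h_\alpha(n)\le b\}^\bullet. \]
If $F$ is finite and $\alpha\in F$, then by Proposition \ref{choice}(i) we have $\Psi(b)=\{n\colon h_F(n)\le b\}^\bullet$. So $\Psi(b)$ does not depend on $\alpha$, and any finitely many values of $\Psi$ can be computed from a single $h_F$. It follows that $\Psi$ is a Boolean homomorphism. By Proposition \ref{choice}(ii) and Remark \ref{dens}(a) we have $d(\Psi(b))=\lambda(b)$, which also shows that $\Psi$ is injective.
\end{proof}

\section{Bell's construction with random reals}\label{section:bell}

Bell \cite{Bell} showed that, consistently, the space of complete subgraphs of a graph can be ccc and of weight at most $\con$ without being a growth of $\omega$. We include the version of his example that applies to our models.

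Add $\kappa\ge\omega_2$ random reals to any ground model, using an index set of size $\kappa$ which includes $[\omega_2]^2$. Let $\Gamma$ be the set of pairs from $[\omega_2]^2$ at which the generic point has value $1$. Then
\[ K=\{y\sub\omega_2\colon[y]^2\sub\Gamma\} \]
is a closed subspace of $2^{\omega_2}$, so its weight is at most $\omega_2\le\con$.

\begin{proposition}
The space $K$ is ccc and is not a growth of $\omega$.
\end{proposition}

\begin{proof}
Suppose that $K$ is a growth of $\omega$. Pulling back the clopen sets $\{y\in K\colon\alpha\in y\}$ to $\beta\omega\sm\omega$, we get sets $A_\alpha\sub\omega$ such that for $\alpha\ne\beta$ the set $A_\alpha\cap A_\beta$ is infinite exactly when $\{\alpha,\beta\}\in\Gamma$. Let a condition $p$ force this for names $\dot A_\alpha$. The condition $p$ and the name $\dot A_\alpha$ depend on countably many coordinates. Let $J_\alpha\sub\omega_2$ be the union of the pairs among these coordinates.

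Pick $\beta\in\omega_2\sm(\omega_1\cup\bigcup_{\alpha<\omega_1}J_\alpha)$ and then $\alpha\in\omega_1\sm J_\beta$. None of $p$, $\dot A_\alpha$, $\dot A_\beta$ depends on the coordinate $\{\alpha,\beta\}$. So a condition below $p$ which does not depend on this coordinate decides whether $\dot A_\alpha\cap\dot A_\beta$ is infinite. That condition does not decide whether $\{\alpha,\beta\}\in\Gamma$, a contradiction.

Suppose now that $p$ forces $\dot U_i$, $i<\omega_1$, to be pairwise disjoint nonempty basic open subsets of $K$. Choose $p_i\le p$ and disjoint finite sets $F_i,F_i'\sub\omega_2$ such that $p_i$ forces
\[ \dot U_i=\{y\in K\colon F_i\sub y,\ y\cap F_i'=\emptyset\}. \]
Then $p_i$ forces $F_i\in K$. Passing to an uncountable set of indices, we may assume that $\lambda(p_i)>\eps>0$, that the sets $F_i$ form a $\Delta$-system with root $R$, that $|F_i\sm R|=m$, and that $F_i\cap F_j'=\emptyset$ for all $i,j$.

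Fix $\eta>0$ with $2^{-m^2}(\eps^2/2-2\eta)>2\eta$, and clopen sets $p_i'$ with $\lambda(p_i\bigtriangleup p_i')<\eta$. Let $D_i$ be the union of $F_i$ and of the finitely many pairs on which $p_i'$ depends. Thinning out once more, we may assume that the sets $D_i$ form a $\Delta$-system whose root misses every $F_i\sm R$.

Among infinitely many sets of measure greater than $\eps$, some two have intersection of measure greater than $\eps^2/2$. So take $i\ne j$ with $\lambda(p_i\wedge p_j)>\eps^2/2$. Let $e$ be the condition saying that all $m^2$ pairs joining $F_i\sm R$ to $F_j\sm R$ are in $\Gamma$. It is independent of $p_i'\wedge p_j'$, and therefore
\[ \lambda(p_i\wedge p_j\wedge e)\ge2^{-m^2}(\eps^2/2-2\eta)-2\eta>0. \]
But $p_i\wedge p_j\wedge e$ forces $F_i\cup F_j\in\dot U_i\cap\dot U_j$, a contradiction.
\end{proof}

Our two embeddings have different strengths. The first works for large measure algebras, but it recovers the measure only from the relative densities $d_{S_\beta}$. The second recovers it from $d$, but only for Maharam type at most $\omega_1$. We do not know the answers to the following questions.

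\begin{problem}
Is there, in the random model, an embedding of $\ma$ into $\pfin$ carrying $\lambda$ to $d$? Does $\ma_{\omega_2}$ embed into $\pfin$ in the Sacks model? Does $\dom=\omega_1$ alone imply that $\ma$ embeds into $\pfin$?
\end{problem}

\end{document}
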